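\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\def\rn{{\mathbb R^n}}
\def\cx{{\mathcal X}}
\def\cm{{\mathcal M}}
\def\cn{{\mathcal N}}
\def\mr{{\mathcal R}}
\def\fm{{\mathfrak M}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\ve{\varepsilon}
\def\wh{\widehat}
\def\dt{\,\frac{dt}{t}}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Maximal Function Characterizations and Optimal Exponents for
Variable Hardy Spaces under Davies--Gaffney Estimates}
\author{Claude}
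\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be an injective sectorial operator of angle less than $\pi/2$ on a doubling
metric measure space. Assume only that $L$ has a bounded holomorphic functional calculus
and that its semigroup obeys the Davies--Gaffney estimates. We prove that the square
function of $L$ is controlled by the $L^2$-averaged radial maximal function of the heat
or the Poisson semigroup in $L^p(w)$, for all $p\in(0,\infty)$ and $w\in A_\infty$.
It follows that the Hardy spaces associated with $L$ have radial and non-tangential
maximal function characterizations for all $p\in(0,2)$, and also for variable exponents.
This solves a problem of Yang, Zhang and Zhuo. On $\rn$ we then find all measurable
exponents $p(\cdot)$, bounded away from $0$ and $\infty$, for which the molecular
characterization of $H_L^{p(\cdot)}(\rn)$, or the maximal one for all apertures, holds
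uniformly in $L$. In both cases the condition is that $p_+<2$ and that the
Hardy--Littlewood maximal operator is bounded on $L^{cp(\cdot)/(2-p(\cdot))}(\rn)$
for large $c$.

\medskip
\noindent 2020 {\it Mathematics Subject Classification}. Primary 42B30; Secondary 42B25,
42B35, 47A60.

\noindent{\it Key words and phrases}. Davies--Gaffney estimate, variable Hardy space,
maximal function, square function, molecule, Carleson measure.
\end{abstract}

\section{Introduction}\label{s1}

Let $p(\cdot):\rn\to(0,\infty)$ be measurable, with essential infimum $p_->0$ and
essential supremum $p_+<\infty$. The variable Lebesgue space $L^{p(\cdot)}(\rn)$ is
given by the quasi-norm
\[
\|f\|_{p(\cdot)}:=\inf\Big\{\lambda>0:\ \int_\rn(|f(x)|/\lambda)^{p(x)}\,dx\le1\Big\}.
\]
Hardy spaces built on it were introduced by Nakai and Sawano \cite{ns12} for globally
log-H\"older continuous exponents. Cruz-Uribe and Wang \cite{cw14} treated the larger
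class $\fm$ of those $p(\cdot)$ for which the Hardy--Littlewood maximal operator is
bounded on $L^{p(\cdot)/r}(\rn)$ for some $r\in(0,p_-)$.

A second line of research replaces the Laplacian by an operator $L$ and defines the
Hardy space through the square function $S_L$ of the semigroup $e^{-tL}$. Molecular
decompositions are available as soon as $L$ has a bounded holomorphic functional calculus
and satisfies the Davies--Gaffney estimates; see \cite{amr08,dl13,hlmmy11,hm09,hmm11}.
Lin, Yang, Yang and Yuan \cite{lyyy} treated ball quasi-Banach function spaces when $L$
is self-adjoint.

The analogue of the maximal function characterization of Fefferman and Stein \cite{fs72}
has required more. One method integrates by parts and uses a Caccioppoli inequality. It
applies to particular differential operators, such as elliptic operators in divergence
form \cite{cmy,hm09,jy10} and Schr\"odinger operators \cite{hlmmy11}. Another method, due
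to Song and Yan \cite{sy16,sy18}, adapts a construction of Calder\'on \cite{cal77} to
self-adjoint operators with pointwise Gaussian bounds. The later extensions
\cite{bdl18,lz26,zy16} keep both hypotheses. Duong, Li, Song and Yan \cite{dlsy} dispensed
with self-adjointness for $H^1_L(\rn)$, assuming Gaussian bounds for the heat kernel and
its gradient.

Yang, Zhang and Zhuo \cite{yzz} studied $H_L^{p(\cdot)}(\rn)$ under the functional
calculus and Davies--Gaffney assumptions alone, for globally log-H\"older continuous
exponents with $p_+\le1$. They proved the molecular characterization
\cite[Theorem 3.14]{yzz}. They obtained the non-tangential maximal function
characterization for $L=-\operatorname{div}(A\nabla)$ \cite[Theorem 5.3]{yzz}, and left
the case of a general $L$ open \cite[Remark 5.4(i)]{yzz}.

In this article we solve that problem, on every doubling metric measure space and for
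both the heat and the Poisson semigroups (Theorems \ref{t-SN} and \ref{t-max}). To our
knowledge this is new even when $p(\cdot)\equiv1$ and $L$ is self-adjoint. We also find
the exact class of exponents for both theorems of \cite{yzz}. With no regularity assumed
on $p(\cdot)$, each of the two characterizations holds uniformly in $L$ if and only if
\begin{equation}\label{e-cond}
p_+<2\quad\text{and}\quad p^*(\cdot)\in\fm,\qquad\text{where}\quad
\frac1{p^*(\cdot)}:=\frac1{p(\cdot)}-\frac12
\end{equation}
(Theorem \ref{t-opt}). This condition allows discontinuous exponents.

The main obstacle is the following. Calder\'on's construction cuts the reproducing formula
along the tents over the level sets of the maximal function, and bounds the pieces in
$L^\infty$. That step uses bounded kernels with compact support, which we do not have.
We bound the pieces in $L^2$ instead. The cut-off is commuted through the reproducing
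operator, so that the main term telescopes. The commutator is concentrated near the
boundary of the tent, and is estimated by duality and Kolmogorov's inequality. The outcome
is a Carleson measure estimate, Proposition \ref{p-key}.

Section \ref{s2} contains the assumptions and the definitions. In Section \ref{s3} we
prove the molecular characterization, and estimate maximal functions of molecules. In
Section \ref{s4} we prove the Carleson measure estimate and the maximal function
characterizations. Section \ref{s5} shows that \eqref{e-cond} is necessary and sufficient.

We use the following notation. The triple $(\cx,d,\mu)$ is a metric space with a Borel
measure such that $0<\mu(\tau B)\le C\tau^n\mu(B)<\infty$ for all open balls $B$ and all
$\tau\ge1$. The measure $\mu(\cx)$ may be finite. A ball comes with a center and a radius
$r_B$. We put $V(x,t):=\mu(B(x,t))$, $U_0(B):=B$, $U_j(B):=2^jB\setminus2^{j-1}B$ for
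$j\ge1$, and
\[
\av{g}_B:=\frac1{\mu(B)}\int_Bg\,d\mu,\qquad [g]_B:=\av{|g|^2}_B^{1/2}.
\]
The uncentered maximal operator is $\cm$, and $\cm_rg:=(\cm|g|^r)^{1/r}$. The Muckenhoupt
classes are $A_q$, and $A_\infty:=\bigcup_qA_q$. We write $a\ls b$ for $a\le Cb$, and
$a\sim b$ for $a\ls b\ls a$. Constants may depend on the fixed parameters, but never on
functions, balls or scales.

\section{Preliminaries}\label{s2}

We first record three elementary facts. By Fubini's theorem and doubling,
\begin{equation}\label{e-fub}
\int_\cx g\,d\mu\sim\int_\cx\av g_{B(y,t)}\,d\mu(y)\qquad(g\ge0,\ t>0).
\end{equation}
The operator $\cm_2$ is of weak type $(2,2)$, and Kolmogorov's inequality states that
\begin{equation}\label{e-kol}
\|g\|_{L^a(E)}\ls\mu(E)^{\frac1a-\frac12}\|g\|_{L^{2,\infty}(E)}\qquad(0<a<2).
\end{equation}
Finally, for an open set $O$, let $\wh O:=\{(y,t)\in\cx\times(0,\infty):B(y,t)\subset O\}$.
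If $O\ne\cx$, there are countably many disjoint balls $B_j\subset O$ with
\begin{equation}\label{e-whi}
\wh O\subset\bigcup_j\,3B_j\times(0,13r_{B_j}).
\end{equation}
Indeed, take a maximal disjoint family among the balls $B(x,d(x,\cx\setminus O)/10)$,
$x\in O$.

\subsection{Assumptions on the operator $L$}

\begin{assumption}\label{as-a}
The operator $L$ is injective and of type $\omega\in[0,\pi/2)$ on $L^2(\cx)$, and its
holomorphic functional calculus is bounded.
\end{assumption}

\begin{assumption}\label{as-b}
There are $C,c>0$ such that
$\|\chi_Fe^{-tL}\chi_E\|_{2\to2}\le Ce^{-c\,d(E,F)^2/t}$ for all $t>0$ and all closed
(hence all Borel) sets $E,F\subset\cx$.
\end{assumption}

Both assumptions are in force throughout. All our estimates are \emph{uniform in $L$}:
they depend on $L$ only through $\omega$ and the constants in these assumptions.

Fix $\nu\in(\omega,\pi/2)$. Let $\Psi$ be the class of holomorphic functions on the sector
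$\{|\arg z|<\nu\}$ that are $O(\min\{|z|^a,|z|^{-a}\})$ for some $a>0$. We use the
following standard consequences of Assumption \ref{as-a}; see \cite{adm96}. If $\varphi$
is bounded and holomorphic on the sector, then
$\|\varphi(L)\|_{2\to2}\ls\|\varphi\|_\infty$. If $\psi\in\Psi$, then
\begin{equation}\label{e-quad}
\int_0^\infty\|\psi(t^2L)f\|_2^2\dt\ls\|f\|_2^2,\qquad
\Big\|\int_0^\infty\psi(t^2L)G_t\dt\Big\|_2^2\ls\int_0^\infty\|G_t\|_2^2\dt,
\end{equation}
and $\int_0^\infty\psi(t^2L)f\dt=f\int_0^\infty\psi(t^2)\dt$ as an improper integral in
$L^2$. We write
\[
P_t:=e^{-t^2L},\qquad D_t:=t^2LP_t,\qquad P_t^\beta:=e^{-(t^2L)^\beta}\quad(0<\beta\le1).
\]
Thus $\beta=1$ gives the heat semigroup and $\beta=1/2$ gives the Poisson semigroup.

We say that an operator $T$ has \emph{order $N$ at scale $t$, with constant $A$}, if
$\|\chi_FT\chi_E\|_{2\to2}\le A(1+d(E,F)/t)^{-N}$ for all Borel sets $E,F$. Then $T^*$ has
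the same property. Splitting $g$ over the sets $U_j(B)$ gives
\begin{equation}\label{e-loc}
[Tg]_B\ls A\sum_{j\ge0}2^{-j(N-n/2)}[g]_{2^jB}\qquad\text{whenever }r_B\ge t.
\end{equation}
The next lemma is well known; compare \cite{hlmmy11,hmm11}.

\begin{lemma}\label{l-od}
\begin{enumerate}
\item[(i)] For each integer $k\ge0$, the operator $(t^2L)^kP_t$ has every order at scale
$t$, with constants independent of $t$.
\item[(ii)] If $a>0$, $\varphi\in\Psi$ and $|\varphi(z)|\le A|z|^a$, then
$\|\chi_F\varphi(L)\chi_E\|_{2\to2}\le C_aA\,d(E,F)^{-2a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d:=d(E,F)$. The function $\chi_Fe^{-zL}\chi_E$ is bounded and holomorphic on a disc
$|z-t^2|<c_0t^2$, and is $O(e^{-cd^2/t^2})$ on its real diameter. By the two-constants
theorem, this bound holds on the concentric disc of half the radius, with a smaller $c$.
Cauchy's formula gives (i).

By the Laplace transform, $\chi_Fz(z-L)^{-1}\chi_E=O(e^{-cd|z|^{1/2}})$ for $z<0$. Take
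$\omega<\nu_0<\nu_1<\nu$. The two-constants theorem on the regions
$\{\rho/2<|z|<2\rho,\ \nu_0<\pm\arg z<\pi\}$ extends this bound, with a smaller $c$, to
the rays $\arg z=\pm\nu_1$. The Cauchy integral for $\chi_F\varphi(L)\chi_E$ over these
rays is therefore bounded by $CA\int_0^\infty\rho^{a-1}e^{-cd\sqrt\rho}\,d\rho$. This is (ii).
\end{proof}

\subsection{Hardy spaces associated with $L$}

For $f\in L^2(\cx)$, let
\[
S_Lf(x):=\Big(\int_0^\infty[D_tf]_{B(x,t)}^2\dt\Big)^{1/2}.
\]
By \eqref{e-fub} and \eqref{e-quad}, $S_L$ is bounded on $L^2$. To treat weights and
variable exponents together, we use a form of one of the two hypotheses on the function
space in \cite{lyyy}.

\begin{definition}\label{d-adm}
Let $s\in(0,1]$ and $\sigma:=(2/s)'=2/(2-s)$. A quasi-normed space $Y$ of measurable
functions is \emph{$s$-admissible} if there is a Banach lattice $Z$ of measurable
functions, with the Fatou property, such that $\cm_\sigma$ is bounded on $Z$ and
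\[
\|g\|_Y^s\sim\sup\Big\{\int_\cx|g|^s|h|\,d\mu:\ \|h\|_Z\le1\Big\}
\quad\text{for all measurable }g.
\]
The \emph{Hardy space} $H_{Y,L}$ is the completion of $\{f\in L^2:\|S_Lf\|_Y<\infty\}$
for the quasi-norm $\|S_Lf\|_Y$. For $Y=L^{p(\cdot)}(\rn)$ it is denoted by
$H_L^{p(\cdot)}(\rn)$.
\end{definition}

\begin{lemma}\label{l-ext}
Let $Y$ be $s$-admissible and $G,H\ge0$. Suppose that
$\int G^sw\,d\mu\le C\int H^sw\,d\mu$ whenever $w^\sigma\in A_1$, with $C$ depending only
on a bound for the $A_1$ constant of $w^\sigma$. Then $\|G\|_Y\ls\|H\|_Y$.
\end{lemma}

\begin{proof}
This is Rubio de Francia's iteration. Let $A$ be the norm of $\cm_\sigma$ on $Z$, and let
$0<\|h\|_Z\le1$. The function $w:=\sum_{k\ge0}(2A)^{-k}\cm_\sigma^k|h|$ satisfies
$|h|\le w$, $\|w\|_Z\le2$ and $\cm_\sigma w\le2Aw$. Hence
$\int G^s|h|\,d\mu\ls\int H^sw\,d\mu\ls\|H\|_Y^s$.
\end{proof}

The following result is due to Diening \cite{die05}; see also \cite[Theorem 5.7.2]{dhhr}.

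\begin{lemma}[\cite{die05}]\label{l-die}
Let $u(\cdot)$ be an exponent on $\rn$ with $1<u_-\le u_+<\infty$. The following are
equivalent: $\cm$ is bounded on $L^{u(\cdot)}$; $\cm$ is bounded on $L^{u'(\cdot)}$; the
operators $g\mapsto\sum_{Q\in\mathcal Q}\av{|g|}_Q\chi_Q$ are bounded on $L^{u(\cdot)}$,
uniformly over all families $\mathcal Q$ of disjoint cubes.
\end{lemma}

\begin{remark}\label{r-adm}
Let $p_+<2$ and $0<s\le\min\{1,p_-\}$. A direct computation shows that
\begin{equation}\label{e-u}
u(\cdot):=\frac{(p(\cdot)/s)'}{\sigma}\quad\text{satisfies}\quad
u_->1\quad\text{and}\quad u'(\cdot)=\frac{p^*(\cdot)}{s\sigma}.
\end{equation}
The operator $\cm_\sigma$ is bounded on $Z:=L^{(p(\cdot)/s)'}$ exactly when $\cm$ is
bounded on $L^{u(\cdot)}$. This gives three families of examples.
\begin{enumerate}
\item[(i)] Under \eqref{e-cond}, $L^{p(\cdot)}(\rn)$ is $s$-admissible for all small $s$.
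Indeed, by Jensen's inequality $\cm$ is bounded on $L^{p^*(\cdot)/r}$ for all small $r$,
and Lemma \ref{l-die} applies.
\item[(ii)] If $p(\cdot)$ is globally log-H\"older continuous and $p_+<2$, then
$L^{p(\cdot)}(\rn)$ is $s$-admissible with $s=\min\{1,p_-\}$. Indeed, $1/u(\cdot)$ is
globally log-H\"older continuous and $u_->1$, so $\cm$ is bounded on $L^{u(\cdot)}$ by
\cite[Theorem 4.3.8]{dhhr}, which allows $u_+=\infty$.
\item[(iii)] If $p\in(0,2)$ is constant and $w^{2/(2-p)}\in A_\infty(\cx)$, then $L^p(w)$
is $s$-admissible for all small $s$. Take $Z:=L^a(w^{1-a})$ with $a:=(p/s)'$. The
condition $w^{1-a}\in A_u$ is equivalent to $w^{2/(2-p)}\in A_{u'}$, and $u'\to\infty$ as
$s\to0$.
\end{enumerate}
\end{remark}

We next define the maximal functions. For $f\in L^2$, $\beta\in(0,1]$ and
$\alpha,\theta>0$, let
\begin{gather*}
\mr_\beta^{(\alpha)}f(x):=\sup_{t>0}\,[P_t^\beta f]_{B(x,\alpha t)},\qquad
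\cn_\beta^{(\alpha)}f(x):=\sup_{t>0}\ \sup_{d(x,y)<\alpha t}[P_t^\beta f]_{B(y,\alpha t)},\\
\cn^*_{\beta,\theta}f(x):=\sup_{B\ni x}\ \sup_{0<t\le r_B}(t/r_B)^\theta[P_t^\beta f]_B.
\end{gather*}
On $\rn$, $\cn_1^{(\alpha)}$ and $\cn_{1/2}^{(1)}$ are constant multiples of the functions
$\cn_h^{(\alpha)}$ and $\cn_P$ of \cite{hm09,yzz}. The function $\cn^*_{\beta,\theta}f$ is
a variant of Peetre's maximal function, and it is lower semicontinuous.

\section{Molecular characterization of $H_{Y,L}$}\label{s3}

The methods of this section are standard. We use the tent space decomposition of Coifman,
Meyer and Stein \cite{cms85}, and the splitting of molecules from \cite{hm09}.

\begin{definition}
Let $M\in\mathbb N$ and $\ve>0$. A function $m$ in the range of $L^M$ is an
\emph{$(M,\ve)$-molecule} for the ball $B$ if
\[
\|(r_B^2L)^{-k}m\|_{L^2(U_j(B))}\le2^{-j\ve}\mu(2^jB)^{1/2}\qquad(0\le k\le M,\ j\ge0).
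\]
For $f\in L^2$ and $s\in(0,1]$, put
\[
\|f\|_{Y,s,M,\ve}:=\inf\Big\|\Big(\sum_j|\lambda_j|^s\chi_{B_j}\Big)^{1/s}\Big\|_Y.
\]
The infimum is over all expansions $f=\sum_j\lambda_jm_j$ converging in $L^2$, where $m_j$
is an $(M,\ve)$-molecule for $B_j$.
\end{definition}

For $Y=L^{p(\cdot)}(\rn)$ and $s=p_-$ this is the molecular quasi-norm of \cite{yzz}. We
have only moved the factor $\|\chi_B\|_Y^{-1}$ from the molecule to its coefficient.

\begin{proposition}\label{p-dec}
Let $M\in\mathbb N$ and $\ve,r,s>0$. Every $f\in L^2$ has an expansion as above with
$(\sum_j|\lambda_j|^s\chi_{B_j})^{1/s}\ls\cm_r(S_Lf)$.
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(\cx\times(0,\infty),d\mu\,dt/t)$. Put
$F(y,t):=D_tf(y)$ and $\Pi G:=c\int_0^\infty(t^2L)^{M+1}P_tG(\cdot,t)\dt$, with $c$ chosen
so that $\Pi F=f$. By \eqref{e-quad}, $\|\Pi G\|_2\ls\|G\|$.

Suppose that $G$ vanishes outside $3B\times(0,13r_B)$ and that $\|G\|\le\mu(B)^{1/2}$.
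Since $L$ is closed, $\Pi G$ is in the range of $L^M$, and for $0\le k\le M$
\[
(r_B^2L)^{-k}\Pi G=c\int_0^{13r_B}(t/r_B)^{2k}(t^2L)^{M+1-k}P_tG(\cdot,t)\dt.
\]
By \eqref{e-quad}, this has $L^2$ norm $\ls\|G\|$. By Lemma \ref{l-od}(i), its norm in
$L^2(U_j(B))$, $j\ge3$, is
$\ls\int_0^{13r_B}(2^{-j}t/r_B)^\ve\|G(\cdot,t)\|_2\dt\ls2^{-j\ve}\|G\|$. So $\Pi G$ is a
bounded multiple of an $(M,\ve)$-molecule for $B$.

For $k\in\mathbb Z$, let $E_k:=\{S_Lf>2^k\}$ and $O_k:=\{\cm\chi_{E_k}>1/2\}$. Then
$\mu(O_k)\ls4^{-k}\|f\|_2^2$. If $(y,t)\notin\wh{O_k}$, then
$\mu(B(y,t)\setminus E_k)\ge V(y,t)/2$. Hence, for any measurable set $W$ disjoint from
$\wh{O_k}$, Fubini's theorem gives
\begin{equation}\label{e-tent}
\|F\chi_W\|^2\ls\int_{W'\setminus E_k}(S_Lf)^2\,d\mu,\qquad
W':=\bigcup_{(y,t)\in W}B(y,t).
\end{equation}
Letting $k\to-\infty$ shows that $F=0$ almost everywhere outside $\bigcup_k\wh{O_k}$. Also
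$\bigcap_k\wh{O_k}=\emptyset$. So $F$ is the sum of its restrictions $F_k$ to the sets
$\wh{O_k}\setminus\wh{O_{k+1}}$.

If $O_k\neq\cx$, we use \eqref{e-whi} to split $F_k$ into disjointly supported pieces
$F_{k,j}$. Each lives in $3B_{k,j}\times(0,13r_{B_{k,j}})$, where the balls
$B_{k,j}\subset O_k$ are disjoint. By \eqref{e-tent},
$\|F_{k,j}\|\ls2^k\mu(B_{k,j})^{1/2}$. We put $\lambda_{k,j}:=C2^k$.

There is at most one $k$ with $O_k=\cx$ and $F_k\ne0$. In that case $\cx$ has finite
measure, hence is bounded, and $\|F_k\|\ls2^k\mu(\cx)^{1/2}$. Choose $R_0=0$ and
$\operatorname{diam}\cx<R_1<R_2<\cdots\to\infty$ so that
$F_{k,j}:=F_k\chi_{\{R_{j-1}\le t<R_j\}}$ has norm at most $2^{1-j}\|F_k\|$. We put
$B_{k,j}:=B(x_0,R_j)=\cx$, with any center $x_0$, and $\lambda_{k,j}:=C2^{k-j}$.

Then $f=\sum_{k,j}\lambda_{k,j}\Pi(F_{k,j}/\lambda_{k,j})$ is a molecular expansion, and
$\sum_{k,j}\lambda_{k,j}^s\chi_{B_{k,j}}\ls\sum_k2^{ks}\chi_{O_k}$. It remains to note
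that $\cm_r(S_Lf)\ge2^{k-1/r}$ on $O_k$.
\end{proof}

\begin{proposition}\label{p-rec}
Let $Y$ be $s$-admissible, $M>\frac n2(\frac1s-\frac12)$, $\ve>\frac ns$ and
$\beta\in(0,1]$. Then
$\|S_Lf\|_Y+\|\mr_\beta^{(1)}f\|_Y\ls\|f\|_{Y,s,M,\ve}$ for all $f\in L^2$.
\end{proposition}

\begin{proof}
Let $T$ be $S_L$ or $\mr_\beta^{(1)}$. We first check that $T$ is of weak type $(2,2)$.
This is known for $S_L$. For $\mr_\beta^{(1)}$, let $\psi(z):=e^{-z^\beta}-e^{-z}$. Both
$\psi$ and $z\psi'$ are in $\Psi$. For each $t$ we have, almost everywhere,
\[
|\psi(t^2L)f|^2\le G^2:=2\int_0^\infty|\psi(\tau^2L)f|\,|\partial_\tau\psi(\tau^2L)f|\,d\tau,
\]
and $\|G\|_2\ls\|f\|_2$ by \eqref{e-quad}. Applying \eqref{e-loc} to $P_t$, we get
$\mr_\beta^{(1)}f\ls\cm_2f+\cm_2G$, as required.

Next we claim that every $(M,\ve)$-molecule $m$ for a ball $B$ of radius $r$ satisfies
\begin{equation}\label{e-mol}
\|Tm\|_{L^{2,\infty}(U_j(B))}\ls2^{-j\ve}\mu(2^jB)^{1/2}+2^{-2Mj}\mu(B)^{1/2}.
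\end{equation}
Since $\ve>n/2$, both $m$ and $(r^2L)^{-M}m$ have $L^2$ norm $\ls\mu(B)^{1/2}$. This
settles the case $j\le3$. Let $j\ge4$ and $R:=2^jr$. Write
\[
m=\varphi_1(r^2L)m+\varphi_2(r^2L)(r^2L)^{-M}m,\qquad
\varphi_1(z):=(1-e^{-z})^M,\quad\varphi_2(z):=z^M(1-\varphi_1(z)).
\]
Each term has the form $\varphi(r^2L)g$, where $|\varphi(z)|\ls\min\{1,|z|^M\}$ and $g$
is $m$ or $(r^2L)^{-M}m$. By the weak type bound, the part of $g$ on
$2^{j+1}B\setminus2^{j-2}B$ contributes the first term of \eqref{e-mol}.

Let $g_0$ be the rest of $g$. Put $v:=\varphi(r^2L)g_0$ and
$W:=\{y:d(y,U_j(B))<R/8\}$. The set $W$ has distance at least $R/8$ from $\{g_0\ne0\}$.
For $k\in\{0,1\}$, the functional calculus and Lemma \ref{l-od}(ii) give
\begin{align*}
\|(t^2L)^{k\beta}P_t^\beta v\|_2&\ls(r/t)^{2M}\mu(B)^{1/2},\\
\|(t^2L)^{k\beta}P_t^\beta v\|_{L^2(W)}&\ls(t/R)^{2k\beta}(r/R)^{2M}\mu(B)^{1/2}.
\end{align*}
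With $k=\beta=1$ we obtain
\[
\|S_Lv\|_{L^2(U_j(B))}^2\ls\int_0^{R/8}\|D_tv\|_{L^2(W)}^2\dt
+\int_{R/8}^\infty\|D_tv\|_2^2\dt\ls2^{-4Mj}\mu(B).
\]
For $t\le R/8$ we have
$|P_t^\beta v|\le H:=|P_{R/8}^\beta v|+2\int_0^{R/8}|(\tau^2L)^\beta P_\tau^\beta v|\,d\tau/\tau$,
and $\|H\|_{L^2(W)}\ls2^{-2Mj}\mu(B)^{1/2}$. So, on $U_j(B)$,
\[
\mr_\beta^{(1)}v\ls\cm_2(\chi_WH)+2^{-2Mj}\mu(B)^{1/2}\mu(2^jB)^{-1/2}.
\]
This proves \eqref{e-mol}.

Now let $w^\sigma\in A_1$. By the reverse H\"older inequality, $w^q\in A_1$ for some
$q>\sigma$. Then $sq'<2$. H\"older's inequality and \eqref{e-kol} yield
\[
\int_{U_j(B)}(Tm)^sw\,d\mu\ls\|Tm\|_{L^{2,\infty}(U_j(B))}^s\,\mu(2^jB)^{1-s/2}\av w_B.
\]
By \eqref{e-mol}, this is $\ls(2^{-j(\ve s-n)}+2^{-j(2Ms-n(1-s/2))})\,w(B)$. Summing over
$j$ gives $\int(Tm)^sw\,d\mu\ls w(B)$. If $f=\sum_j\lambda_jm_j$ in $L^2$, the weak type
bound implies that $Tf\le\sum_j|\lambda_j|Tm_j$ almost everywhere. Since $s\le1$, we get
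$\int(Tf)^sw\,d\mu\ls\int\sum_j|\lambda_j|^s\chi_{B_j}w\,d\mu$. Lemma \ref{l-ext} now
gives the proposition.
\end{proof}

\begin{theorem}\label{t-mol}
Let $Y$ be $s$-admissible, $M>\frac n2(\frac1s-\frac12)$ and $\ve>\frac ns$. Then
$\|S_Lf\|_Y\sim\|f\|_{Y,s,M,\ve}$ for all $f\in L^2(\cx)$.
\end{theorem}

\begin{proof}
If $w^\sigma\in A_1$, then $w\in A_1$, so $\cm_r$ is bounded on $L^s(w)$ for $r<s$. By
Lemma \ref{l-ext},
\begin{equation}\label{e-MY}
\|\cm_rg\|_Y\ls\|g\|_Y\qquad(0<r<s).
\end{equation}
Now combine Propositions \ref{p-dec} and \ref{p-rec}.
\end{proof}

\begin{remark}
By Remark \ref{r-adm}(ii), Theorem \ref{t-mol} contains \cite[Theorem 3.14]{yzz}, with
the same ranges of $M$ and $\ve$. For self-adjoint $L$ on an unbounded space, and with a
vector-valued maximal inequality as a further hypothesis, it is proved in \cite{lyyy}.
\end{remark}

\section{Maximal function characterizations of $H_{Y,L}$}\label{s4}

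This section is devoted to the following two theorems. In both, $L$ is any operator
satisfying Assumptions \ref{as-a} and \ref{as-b}, $\alpha\in(0,\infty)$ and
$\beta\in(0,1]$.

\begin{theorem}\label{t-SN}
Let $p\in(0,\infty)$, $q\in[1,\infty)$ and $w\in A_q(\cx)$. Then
\[
\|S_Lf\|_{L^p(w)}\ls\|\mr_\beta^{(\alpha)}f\|_{L^p(w)}\qquad\text{for all }f\in L^2(\cx).
\]
The constant depends on $w$ only through $q$ and a bound for its $A_q$ constant.
\end{theorem}

\begin{theorem}\label{t-max}
Let $Y$ be $s$-admissible for some $s\in(0,1]$. Then
\[
\|S_Lf\|_Y\sim\|\mr_\beta^{(\alpha)}f\|_Y\sim\|\cn_\beta^{(\alpha)}f\|_Y
\qquad\text{for all }f\in L^2(\cx).
\]
Hence the Hardy spaces defined by these maximal functions coincide with $H_{Y,L}$.
\end{theorem}

\begin{remark}
By Remark \ref{r-adm}(ii), the case $\beta=1$ of Theorem \ref{t-max} solves the problem in
\cite[Remark 5.4(i)]{yzz}. The case $\beta=1/2$ answers the question about $\cn_P$ in
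\cite[Remark 5.4(iii)]{yzz}, for general $L$. By Remark \ref{r-adm}(iii), the theorem
applies to $L^p(\cx)$ for $0<p<2$. It fails for $p\ge2$; see Remark \ref{r-end}.
\end{remark}

We begin by comparing the maximal functions with one another.

\begin{lemma}\label{l-pee}
For every $\theta>0$ and $f\in L^2$, the following hold pointwise.
\begin{enumerate}
\item[(i)] $\mr_\beta^{(\alpha)}f\le\cn_\beta^{(\alpha)}f\ls\cn^*_{\beta,\theta}f
\ls\cm_{n/\theta}(\mr_\beta^{(\alpha)}f)$.
\item[(ii)] $\cn^*_{1,\theta}f\ls\cn^*_{\beta,\theta}f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two inequalities in (i) follow from the definitions and doubling. For the rest,
fix $x\in B$ and $t\le r_B$.

Let $\tau:=\alpha t/2$ and $d(y,B)<\tau$. For every $z\in B(y,\tau)$ we have
$[P_t^\beta f]_{B(y,\tau)}\ls\mr_\beta^{(\alpha)}f(z)$. Raise this to the power $n/\theta$
and average over $z\in B(y,\tau)\subset(1+\alpha)B$. This gives
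\[
[P_t^\beta f]_{B(y,\tau)}\ls(r_B/t)^\theta\cm_{n/\theta}(\mr_\beta^{(\alpha)}f)(x).
\]
By \eqref{e-fub}, applied to $\chi_B|P_t^\beta f|^2$, the same bound holds for
$[P_t^\beta f]_B$. This proves (i).

For (ii), take an integer $K$ with $2K\beta>\theta+n/2$, and put
$\Phi_k:=I-(I-P^\beta_{2^{-k}t})^K$. This is a linear combination of $K$ operators
$P_\tau^\beta$ with $\tau\sim2^{-k}t$. Hence
\[
[\Phi_kf]_{2^jB}\ls(2^{j+k}r_B/t)^\theta\cn^*_{\beta,\theta}f(x)\qquad(j,k\ge0).
\]
Since $\Phi_k^2f\to f$ in $L^2$,
\[
P_tf=P_t\Phi_0(\Phi_0f)+\sum_{k\ge1}P_t(\Phi_k-\Phi_{k-1})(\Phi_kf+\Phi_{k-1}f).
\]
We have $P_t(I-\Phi_k)=\psi_k(t^2L)$, where
$|\psi_k(z)|\le4^{-kK\beta}|z|^{K\beta}e^{-c|z|}$. By Lemma \ref{l-od} and the functional
calculus, $P_t\Phi_0$ and $P_t(\Phi_k-\Phi_{k-1})$ have order $2K\beta$ at scale $t$, with
constants $C$ and $C4^{-kK\beta}$ respectively. Applying \eqref{e-loc} and summing over
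$j$ and $k$, we get $[P_tf]_B\ls(r_B/t)^\theta\cn^*_{\beta,\theta}f(x)$.
\end{proof}

The next proposition is the main step. Cutting the reproducing formula along a tent, so
that it telescopes, is the idea of \cite{cal77} that was used in \cite{sy16}. Steps 2 and
3 below take the place of the kernel and support properties used there.

\begin{proposition}\label{p-key}
Let $\theta>0$, $f\in L^2$ and $E:=\{\cn^*_{1,\theta}f\le1\}$. Then, for every ball $B$,
\[
\int_0^{r_B}\int_{\{y\in B:\ d(y,E)<t\}}|D_tf(y)|^2\,d\mu(y)\dt\ls\mu(B).
\]
\end{proposition}

\begin{proof}
Let $r:=r_B$. We may replace $E$ by $E\cap2B$ and assume that this set is not empty. Fix
$\eta>0$ and put
\[
\delta:=\eta+d(\cdot,E),\qquad\chi_t:=\chi_{\{\delta<t\}},\qquad
\chi_t^c:=1-\chi_t,\qquad u_t:=P_tf.
\]
The function $\delta$ is $1$-Lipschitz, $\{\delta<r\}\subset3B$, and $\chi_t=0$ for
$t\le\eta$. By monotone convergence, it suffices to prove, uniformly in $\eta$, that
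\begin{equation}\label{e-goal}
J(f):=\int_0^r\|\chi_\tau D_\tau f\|_2^2\,\frac{d\tau}\tau\ls\mu(B).
\end{equation}

Let $\Lambda:=\theta+n/2$ and $N:=\Lambda+n+1$. Take an integer $K$ with $2K\ge N+2$. Let
$T_t:=c(t^2L)^KP_t$, with $c$ chosen so that $f=\int_0^\infty T_tu_t\dt$. Integration by
parts gives a polynomial $\pi$ such that
\[
v_t:=\int_t^\infty T_\tau u_\tau\,\frac{d\tau}\tau=\pi(t^2L)P_tu_t.
\]
The ball $B(y,2^jt+\delta(y))$ meets $E$. Therefore
\begin{equation}\label{e-size}
[u_t]_{B(y,2^jt)}\ls2^{j\Lambda}(1+\delta(y)/t)^\Lambda\qquad(y\in\cx,\ t>0,\ j\ge0).
\end{equation}
By \eqref{e-loc}, the case $j=0$ of this bound also holds for $T_tu_t$ and $v_t$.

Define
\[
\zeta_t:=(1+\delta/t)^{-N},\qquad b_t:=\chi_{\{\delta>t/2\}}\,(t/\delta)^{n+1}.
\]
Since $E\subset2B$, we have
\begin{equation}\label{e-b}
\int_0^rb_t(y)\dt\ls\min\{1,(r/\delta(y))^{n+1}\}\ls2^{-j(n+1)}\qquad(y\in U_j(B)).
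\end{equation}
Let $h_t$ be any one of $u_t$, $T_tu_t$ and $v_t$. The ball $B(y,t/2)$ meets
$\{\delta\ge t\}$ only if $\delta(y)>t/2$. So
$[\zeta_t\chi_t^ch_t]_{B(y,t/2)}\ls b_t(y)\ls1$. From \eqref{e-fub} and \eqref{e-b} we get
\begin{equation}\label{e-layer}
\int_0^r\|\zeta_t\chi_t^ch_t\|_2^2\dt\ls\sum_{j\ge0}2^{-j(n+1)}\mu(2^jB)\ls\mu(B).
\end{equation}

We now write $f=f_1+f_2+f_3+v_r$, where
\[
f_1:=\int_0^r\chi_tT_tu_t\dt,\quad
f_2:=\int_0^r(T_t\chi_t-\chi_tT_t)u_t\dt,\quad
f_3:=\int_0^rT_t(\chi_t^cu_t)\dt.
\]
The first two integrands vanish for $t\le\eta$. The third integral converges in $L^2$ as an
improper integral.

\smallskip
\emph{Step 1: the telescoping term.} The function $f_1$ vanishes where $\delta\ge r$. For
almost every $(y,\tau)$ with $\tau<\delta(y)<r$,
\[
f_1(y)=\int_{\delta(y)}^rT_tu_t(y)\dt=v_\tau(y)-v_r(y)-\int_\tau^{\delta(y)}T_tu_t(y)\dt.
\]
Averaging over $\tau\in(\delta(y)/2,\delta(y))$ gives
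\[
|f_1(y)|^2\ls|v_r(y)|^2+\int_{\delta(y)/2}^{\delta(y)}
\big(|v_t(y)|^2+|T_tu_t(y)|^2\big)\dt.
\]
In the last integral $\zeta_t(y)\chi_t^c(y)\sim1$. Also $[v_r]_{3B}\ls1$ by \eqref{e-loc},
because $3B$ meets $E$. Hence \eqref{e-layer} yields $\|f_1\|_2^2\ls\mu(B)$. By
\eqref{e-quad}, $J(f_1)\ls\mu(B)$.

\smallskip
\emph{Step 2: the commutator.} We have
$T_t\chi_t-\chi_tT_t=\chi_t^cT_t\chi_t-\chi_tT_t\chi_t^c$. So, for $\phi\in L^2$,
\[
I_t:=\Big|\int_\cx(T_t\chi_t-\chi_tT_t)u_t\,\overline\phi\,d\mu\Big|
\le\int_{\{\delta\ge t\}}\big(|T_t(\chi_tu_t)|\,|\phi|+|u_t|\,|T_t^*(\chi_t\phi)|\big)\,d\mu.
\]
Apply \eqref{e-fub} with radius $t/2$, and then the Cauchy--Schwarz inequality:
\[
I_t\ls\int_{\{\delta>t/2\}}\Big([T_t(\chi_tu_t)]_{B(y,t)}[\phi]_{B(y,t)}
+[u_t]_{B(y,t)}[T_t^*(\chi_t\phi)]_{B(y,t)}\Big)\,d\mu(y).
\]
The function $\chi_t$ vanishes on $B(y,2^jt)$ unless $2^j+1>\delta(y)/t$. The operators
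$T_t$ and $T_t^*$ have every order at scale $t$. Thus \eqref{e-loc} and \eqref{e-size} give
\[
[T_t(\chi_tu_t)]_{B(y,t)}\ls\zeta_t(y),\qquad
[T_t^*(\chi_t\phi)]_{B(y,t)}\ls\zeta_t(y)\,\cm_2\phi(y).
\]
Using \eqref{e-size} once more, we find that $I_t\ls\int_\cx b_t\,\cm_2\phi\,d\mu$. By
\eqref{e-b} and \eqref{e-kol},
\[
\int_0^rI_t\dt\ls\sum_{j\ge0}2^{-j(n+1)}\int_{2^jB}\cm_2\phi\,d\mu
\ls\sum_{j\ge0}2^{-j(n+1)}\mu(2^jB)^{1/2}\|\phi\|_2\ls\mu(B)^{1/2}\|\phi\|_2.
\]
Hence $\|f_2\|_2^2\ls\mu(B)$, and $J(f_2)\ls\mu(B)$ by \eqref{e-quad}.

\smallskip
\emph{Step 3: the part inside the tent.} For $\tau,t\in(0,r)$, let
$\rho:=(\tau^2+t^2)^{1/2}$. Then
\[
D_\tau T_t=c\,(\tau/\rho)^2(t/\rho)^{2K}W_\rho,\qquad W_\rho:=(\rho^2L)^{K+1}P_\rho.
\]
Since $\zeta_\rho(y)\le(1+d(y,z)/\rho)^N\zeta_\rho(z)$, and $W_\rho$ has every order at
scale $\rho$, \eqref{e-loc} gives
\[
[\zeta_\rho W_\rho g]_{B(y,\rho)}\ls\sum_{j\ge0}2^{-j}[\zeta_\rho g]_{B(y,2^j\rho)}.
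\]
By \eqref{e-fub}, it follows that $\|\zeta_\rho W_\rho g\|_2\ls\|\zeta_\rho g\|_2$.
Moreover, $\chi_\tau\ls\zeta_\rho\le(\rho/t)^N\zeta_t$ and $2K-N\ge2$. Therefore
\[
\|\chi_\tau D_\tau T_t(\chi_t^cu_t)\|_2
\ls\min\{\tau/t,\,t/\tau\}^2\,\|\zeta_t\chi_t^cu_t\|_2.
\]
Young's inequality on the multiplicative group $(0,\infty)$ and \eqref{e-layer} now give
$J(f_3)\ls\mu(B)$.

\smallskip
\emph{Step 4: the large scales.} For $\tau\le r$ we have
$D_\tau v_r=(\tau/r)^2\,r^2L\,\pi(r^2L)P_{\sqrt{r^2+\tau^2}}\,u_r$. By Lemma
\ref{l-od}(i) and \eqref{e-loc}, $[D_\tau v_r]_{3B}\ls(\tau/r)^2$. So $J(v_r)\ls\mu(B)$.

The four steps together prove \eqref{e-goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-SN}]
Take $\theta>nq/p$, so that $\cm_{n/\theta}$ is bounded on $L^p(w)$. Let
$G:=\cn^*_{1,\theta}f$. By Lemma \ref{l-pee}, it suffices to show that
$\|S_Lf\|_{L^p(w)}\ls\|G\|_{L^p(w)}$. We may assume that $f\ne0$ and $G\in L^p(w)$. Then
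the infimum of $G$ over any ball is positive and finite.

Let $O_k:=\{G>2^k\}$. The sets $\wh{O_k}\setminus\wh{O_{k+1}}$, $k\in\mathbb Z$, partition
$\cx\times(0,\infty)$. Let $\nu_k$ be the restriction of $|D_tf(y)|^2\,d\mu(y)\,dt/t$ to
the $k$-th set, and put
\[
S_k(x)^2:=\iint_{\{d(x,y)<t\}}\frac{d\nu_k(y,t)}{V(x,t)}.
\]
Then $(S_Lf)^2=\sum_kS_k^2$, and $S_k=0$ outside $O_k$.

Proposition \ref{p-key}, applied to $2^{-k-1}f$, gives
$\nu_k(B\times(0,r_B))\ls4^k\mu(B)$ for all balls $B$. Hence $\nu_k(\wh O)\ls4^k\mu(O)$
for every open set $O$. This follows from \eqref{e-whi} if $O\ne\cx$, and by letting
$r_B\to\infty$ if $O=\cx$.

For $g\ge0$, the set $\{(y,t):\av g_{B(y,t)}>\tau\}$ lies in the tent over
$\{\cm g>\tau\}$. Integrating in $\tau$ gives Carleson's inequality
$\iint\av g_{B(y,t)}^2\,d\nu_k\ls4^k\|g\|_2^2$. The $A_q$ condition and Jensen's
inequality imply that $\av w_B\ls\av{w^{1/2}}_B^2$. Taking $g:=w^{1/2}\chi_O$, we obtain
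\[
\iint_{\wh O}\av w_{B(y,t)}\,d\nu_k\ls4^kw(O).
\]
Let $\cm^w$ be the uncentered maximal operator of the doubling measure $w\,d\mu$, and let
$\phi\ge0$. Apply the last bound to $O:=O_k\cap\{\cm^w\phi>\tau\}$ and integrate in
$\tau$. This gives
\begin{equation}\label{e-Sk}
\int_\cx S_k^2\,\phi w\,d\mu\ls\iint\av{\phi w}_{B(y,t)}\,d\nu_k
\ls4^k\int_{O_k}(\cm^w\phi)\,w\,d\mu.
\end{equation}

If $p\le2$, then H\"older's inequality and \eqref{e-Sk} with $\phi=1$ give
\[
\int_\cx(S_Lf)^pw\,d\mu\le\sum_k\int_{O_k}S_k^pw\,d\mu\ls\sum_k2^{kp}w(O_k)
\sim\int_\cx G^pw\,d\mu.
\]
If $p>2$, summing \eqref{e-Sk} over $k$ gives
$\int(S_Lf)^2\phi w\,d\mu\ls\int G^2(\cm^w\phi)w\,d\mu$. We conclude by duality, since
$\cm^w$ is bounded on $L^{(p/2)'}(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-max}]
Take $\theta>n/s$. By Lemma \ref{l-pee}(i) and \eqref{e-MY}, the quantities
$\|\mr_\beta^{(\alpha)}f\|_Y$ and $\|\cn_\beta^{(\alpha)}f\|_Y$ are both comparable to
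$\|\cn^*_{\beta,\theta}f\|_Y$, for each $\alpha$. Theorem \ref{t-SN} with $p=s$, and Lemma
\ref{l-ext}, give $\|S_Lf\|_Y\ls\|\mr_\beta^{(1)}f\|_Y$. Proposition \ref{p-rec} and
Theorem \ref{t-mol} give the reverse inequality.
\end{proof}

Under Gaussian bounds the local $L^2$ averages can be dropped. Thus the equivalence of the
maximal and the square function quasi-norms, known from \cite{sy16,sy18} for self-adjoint
operators, needs neither self-adjointness nor regularity of the kernel.

\begin{corollary}
Suppose in addition that $P_t$ has a kernel bounded by
$CV(x,t)^{-1}e^{-c\,d(x,y)^2/t^2}$. Let $f^+:=\sup_{t\in\mathbb Q,\,t>0}|P_tf|$ and
$f^*(x):=\sup_{t>0}\|P_tf\|_{L^\infty(B(x,t))}$. If $Y$ is $s$-admissible, then
$\|S_Lf\|_Y\sim\|f^+\|_Y\sim\|f^*\|_Y$ for all $f\in L^2$.
\end{corollary}

\begin{proof}
Let $0<r<s$ and $\theta:=n/r$. Clearly $f^+\le f^*$ almost everywhere, and
$\mr_1^{(1)}f\le f^*$. The identity $P_t=P_{t/\sqrt2}P_{t/\sqrt2}$ and the kernel bound
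give $f^*\ls\cn^*_{1,\theta}f$. By Theorem \ref{t-max}, Lemma \ref{l-pee}(i) and
\eqref{e-MY}, it remains to show that $f^*\ls\cm_r(f^+)$.

We follow Str\"omberg and Torchinsky \cite{st89}. Let
\[
G(x):=\sup_{t>0}\ \operatorname*{ess\,sup}_{y\in\cx}\ (1+d(x,y)/t)^{-\theta}|P_tf(y)|.
\]
Since $\theta\ge n$, we have $f^*\ls G\ls\cm f<\infty$ almost everywhere. In the same
identity, bound $|P_{t/\sqrt2}f|^r$ by $(f^+)^r$, and bound $|P_{t/\sqrt2}f|^{1-r}$ by
means of $G(x)$. For almost every $y$ this gives
\[
|P_tf(y)|\ls(1+d(x,y)/t)^{\theta(1-r)+n}\,G(x)^{1-r}\,\cm((f^+)^r)(x).
\]
As $\theta(1-r)+n=\theta$, it follows that $G\ls\cm_r(f^+)$ almost everywhere.
\end{proof}

\section{The optimal class of variable exponents}\label{s5}

In this section $\cx=\rn$, and $p(\cdot)$ is any measurable function with
$0<p_-\le p_+<\infty$. We write $\|\cdot\|:=\|\cdot\|_{p(\cdot)}$. Cubes have sides
parallel to the axes, and the notation $\av g_Q$, $[g]_Q$ is used for them as for balls.

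\begin{theorem}\label{t-opt}
The following statements are equivalent. In (ii) and (iii), the estimates are required for
all $f\in L^2(\rn)$ and all $L$ satisfying Assumptions \ref{as-a} and \ref{as-b},
uniformly in $L$.
\begin{enumerate}
\item[(i)] $p_+<2$ and $p^*(\cdot)=2p(\cdot)/(2-p(\cdot))$ belongs to $\fm$.
\item[(ii)] There are $s\in(0,1]$, $M\in\mathbb N$ and $\ve>0$ such that
$\|S_Lf\|\sim\|f\|_{L^{p(\cdot)},s,M,\ve}$.
\item[(iii)] For each $\alpha\in(0,\infty)$, $\|S_Lf\|\sim\|\cn_1^{(\alpha)}f\|$.
\end{enumerate}
When they hold, $H_L^{p(\cdot)}(\rn)$ has all the characterizations in Theorem \ref{t-max}.
\end{theorem}

\begin{remark}
The class $\fm$ is stable under multiplication by positive constants, and it contains
discontinuous exponents \cite{ler05}. Hence (i) is strictly weaker than the hypothesis of
\cite{yzz}, even among exponents with $p_+\le1$.
\end{remark}

To prove necessity we test with the multiplication operators $L_\rho f:=\rho^{-2}f$, where
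$\rho$ is a positive measurable function with finitely many values. They satisfy both
assumptions with constants independent of $\rho$. Writing
$\kappa_t:=t^{-n}\kappa(\cdot/t)$, we have
\begin{equation}\label{e-Srho}
S_{L_\rho}f(x)^2=\int_\rn|f(y)|^2\kappa_{\rho(y)}(x-y)\,dy,\qquad
\kappa(x):=\frac1{|B(0,1)|}\int_{|x|}^\infty t^{3-n}e^{-2t^2}\,dt.
\end{equation}
The kernel $\kappa$ is radially decreasing, its integral is $1/8$, and
\begin{equation}\label{e-kap}
e^{-3|x|^2}\ls\kappa(x)\ls|x|^{1-n}e^{-3|x|^2/2}.
\end{equation}

\begin{lemma}\label{l-n1}
Assume (ii) or (iii) of Theorem \ref{t-opt}. Then there is $s>0$ such that
\begin{equation}\label{e-star}
\Big\|\max_j|a_j|\Big\|\ls\Big\|\Big(\sum_j[a_j]_{5Q_j}^s\chi_{Q_j}\Big)^{1/s}\Big\|
\end{equation}
for all finite families of cubes $Q_j$ and bounded functions $a_j$ vanishing outside
$5Q_j$. Under (ii), the maximum can be replaced by the sum.
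\end{lemma}

\begin{proof}
Assume (ii), and let $\rho$ be a small constant. For $L_\rho$, each nonzero $|a_j|$ equals
$C[a_j]_{5Q_j}$ times a molecule for the ball inscribed in $Q_j$. So, for
$f:=\sum_j|a_j|$, the quantity $\|S_{L_\rho}f\|$ is bounded by a constant times the right
side of \eqref{e-star}. As $\rho\to0$, $S_{L_\rho}f\to8^{-1/2}f$ almost everywhere.
Fatou's lemma gives the claim.

Assume (iii), and write $\|g\|_*:=\|g\|_{p(\cdot)/2}$. For $L_\rho$ we have
$|f|\le\cn_1^{(1)}f$ almost everywhere. Also, the function $\cn_1^{(1)}f$ for $L_{4\rho}$
equals the function $\cn_1^{(4)}f$ for $L_\rho$. Therefore
\begin{equation}\label{e-two}
\|f\|+\|S_{L_{4\rho}}f\|\ls\|S_{L_\rho}f\|.
\end{equation}
We claim that, for finitely many functions $g_j\ge0$ and numbers $\rho_j>0$,
\begin{equation}\label{e-vec}
\Big\|\sum_jg_j\Big\|_*+\Big\|\sum_jg_j*\kappa_{4\rho_j}\Big\|_*
\ls\Big\|\sum_jg_j*\kappa_{\rho_j}\Big\|_*.
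\end{equation}
By monotone convergence we may assume that the $g_j$ are bounded with compact support. Let
$g:=\sum_jg_j$. Since Lebesgue measure has no atoms, there is a partition $\{E_j^m\}_j$ of
$\rn$ such that $\int_{P\cap E_j^m}g=\int_Pg_j$ for all dyadic cubes $P$ of side $2^{-m}$.
Apply \eqref{e-two} with $f:=g^{1/2}$ and $\rho:=\rho_j$ on $E_j^m$. As $m\to\infty$,
$g\chi_{E_j^m}\to g_j$ weak-$*$ in $L^\infty$. So the convolutions in \eqref{e-Srho}
converge pointwise, and they are dominated by a fixed Gaussian. Dominated convergence
gives \eqref{e-vec}.

Let $x_j$ and $\ell_j$ be the center and the side length of $Q_j$. Put
$c_j:=[a_j]_{5Q_j}^2$ and
\[
\Gamma(\tau):=\Big\|\sum_jc_j\,e^{-|\cdot-x_j|^2/(\tau\ell_j)^2}\Big\|_*<\infty.
\]
By \eqref{e-kap}, $e^{|\cdot|^2}\kappa\in L^{(n+1)/n}$. By Young's inequality, the
convolution of $n+1$ copies of $\kappa$ is therefore $\ls e^{-|x|^2/(n+1)}$. Use the bound
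for the first term of \eqref{e-vec} $n+1$ times, with $\rho_j=\ell_j$, starting from
$g_j=|a_j|^2$. This gives
\[
\Big\|\sum_j|a_j|^2\Big\|_*\ls\Gamma(\tau_0),\qquad\tau_0=\tau_0(n).
\]

By \eqref{e-kap} again, $\chi_{B(0,1)}*\kappa\ls e^{-|\cdot|^2}$ and
$\chi_{B(0,1)}*\kappa_4\gs e^{-|\cdot|^2/4}$. Use the bound for the second term of
\eqref{e-vec}, with $g_j=c_j\chi_{B(x_j,\tau\ell_j)}$ and $\rho_j=\tau\ell_j$. This gives
$\Gamma(2\tau)\le C\Gamma(\tau)$ for all $\tau>0$. Since
$e^{-|y|^2}\le\chi_{\{|y|<R\}}+e^{-3R^2/4}e^{-|y|^2/4}$, we get, for $\tau:=1/(2R)$,
\[
\Gamma(\tau)\le C\Big\|\sum_jc_j\chi_{Q_j}\Big\|_*+Ce^{-3R^2/4}\,\Gamma(\tau).
\]
Fix $R$ so large that the last term can be absorbed. Then
$\Gamma(\tau_0)\ls\Gamma(\tau)\ls\|\sum_jc_j\chi_{Q_j}\|_*$. This proves \eqref{e-star}
with $s=2$.
\end{proof}

Inequality \eqref{e-ainf} below is a version, for overlapping cubes, of the condition
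$\mathcal A_\infty$ of Diening \cite{die05} and Lerner \cite{ler26}. The use of
rearrangement maximal functions at the end of the proof is also in the spirit of
\cite{ler26}.

\begin{lemma}\label{l-n2}
Assume \eqref{e-star}. Then there is $A>0$ such that
\begin{equation}\label{e-ainf}
\Big\|\sup_jt_j\chi_{Q_j}\Big\|\ls\eta^{-A}\Big\|\sup_jt_j\chi_{E_j}\Big\|
\end{equation}
for all $\eta\in(0,1)$, all countable families of cubes $Q_j$, numbers $t_j\ge0$ and sets
$E_j\subset Q_j$ with $|E_j|\ge\eta|Q_j|$. Moreover, $p(\cdot)\in\fm$.
\end{lemma}

\begin{proof}
First consider a finite family with $t_j\in2^{\mathbb Z}$ and $|E_j|\ge\gamma|Q_j|$.
Among the cubes with a given value of $t_j$, select disjoint ones in order of decreasing
size, as in Vitali's lemma. Each $3Q_i$ then lies in $5Q_j$ for a selected $j$ with
$t_j=t_i$. Let $\mathcal J$ be the set of all selected indices, and let
$G:=\max_{j\in\mathcal J}t_j\chi_{Q_j}$. Summing a geometric series gives
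$(\sum_{j\in\mathcal J}t_j^s\chi_{Q_j})^{1/s}\ls G$.

Apply \eqref{e-star} to the selected cubes, first with $a_j=t_j\chi_{5Q_j}$ and then with
$a_j=t_j\chi_{Q_j\setminus E_j}$. We obtain
\[
\Big\|\max_jt_j\chi_{3Q_j}\Big\|\ls\|G\|,\qquad
\|G\|\le C\Big\|\max_jt_j\chi_{E_j}\Big\|+C(1-\gamma)^{1/2}\|G\|.
\]
Fix $\gamma<1$ so close to $1$ that the last term can be absorbed. Then
\begin{equation}\label{e-gam}
\Big\|\sup_jt_j\chi_{3Q_j}\Big\|\le C\Big\|\sup_jt_j\chi_{E_j}\Big\|
\qquad\text{if }|E_j|\ge\gamma|Q_j|\text{ for all }j.
\end{equation}
By rounding and monotone convergence, this holds for countable families and arbitrary
$t_j\ge0$.

We iterate by the Calder\'on--Zygmund covering argument. For $E\subset Q$, put $E':=Q$ if
$|E|\ge\gamma|Q|$. Otherwise let $E'$ be the union of the dyadic parents of the maximal
dyadic subcubes $P$ of $Q$ with $|E\cap P|\ge\gamma|P|$. In the second case $E'$ covers
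almost all of $E$, and is a disjoint union of cubes in which $E$ has density less than
$\gamma$. So $|E'|\ge|E|/\gamma$. The parent of $P$ lies in $3P$. Hence \eqref{e-gam}
gives $\|\sup_jt_j\chi_{E_j'}\|\le C\|\sup_jt_j\chi_{E_j}\|$. After
$O(1+\log(1/\eta))$ such steps every $E_j$ has become $Q_j$. This proves \eqref{e-ainf}.

Finally, let $0\le g\in L^{p(\cdot)}$ and $k\ge1$. Let $t_{Q,k}$ be the value at
$2^{-k}|Q|$ of the decreasing rearrangement of $g\chi_Q$. Put
$g_k:=\sup_Qt_{Q,k}\chi_Q$, the supremum being over cubes with rational vertices. Since
$g\ge t_{Q,k}$ on a subset of $Q$ of measure at least $2^{-k}|Q|$, \eqref{e-ainf} gives
$\|g_k\|\ls2^{kA}\|g\|$. Also $\av{g^r}_Q\le\sum_k2^{-k}t_{Q,k}^r$, so that
$\cm(g^r)\ls\sum_k2^{-k}g_k^r$. If $r<\min\{p_-,1/A\}$, the triangle inequality in
$L^{p(\cdot)/r}$ shows that $\cm$ is bounded on this space.
\end{proof}

\begin{lemma}\label{l-n3}
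Each of (ii) and (iii) of Theorem \ref{t-opt} implies that $p_+<2$.
\end{lemma}

\begin{proof}
Let $\Theta(Q):=|Q|^{-1/2}\|\chi_Q\|$. By \eqref{e-star}, $\Theta(Q')\ls\Theta(Q)$
whenever $Q'\subset Q$. Given a cube $Q_0$ and $J\in\mathbb N$, put
\[
Q_j:=2^{-j}Q_0,\qquad a:=|Q_J|^{-1/2}\chi_{Q_J},\qquad
G:=\max_{0\le j\le J}|Q_j|^{-1/2}\chi_{Q_j}.
\]
Let $F:=\{p(\cdot)>3/2\}$. We claim that there is a fixed $J$ such that
\begin{equation}\label{e-half}
\Theta(Q_J)\le\tfrac12\Theta(Q_0)\qquad
\text{whenever }|Q_j\cap F|\ge\tfrac12|Q_j|\text{ for all }j\ge0.
\end{equation}

Under (ii), apply \eqref{e-star} with the sum and with $a_j=a$ for $0\le j\le J$. Then use
\eqref{e-ainf} and the triangle inequality in $L^{2p(\cdot)/3}(F)$. This gives
\[
J\,\Theta(Q_J)\ls\|G\|\ls\|G\chi_F\|
\le\Big(\sum_{j=0}^J\Theta(Q_j)^{3/2}\Big)^{2/3}\ls J^{2/3}\Theta(Q_0),
\]
and \eqref{e-half} follows.

Under (iii), take $L:=\ell^{-2}I$, where $\ell$ is the side length of $Q_0$. Then
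$\cn_1^{(1)}a\gs G$. By \eqref{e-Srho} and \eqref{e-kap},
\[
S_La\ls\sum_{j\ge0}2^{-j/2}|Q_j|^{-1/2}\chi_{Q_j}
+\sum_{j\ge1}e^{-c4^j}|Q_0|^{-1/2}\chi_{2^jQ_0}.
\]
Since $\|\cdot\|^{\min\{1,p_-\}}$ is subadditive, this and \eqref{e-ainf} give
$\|S_La\|\ls\Theta(Q_0)$. So $\|G\|\ls\Theta(Q_0)$. For disjointly supported functions,
the definition of $\|\cdot\|$ implies that
$\sum_j\|h_j\|^{p_+}\le\|\sum_jh_j\|^{p_+}$. Apply this to
$h_j:=G\chi_{Q_j\setminus Q_{j+1}}$, $0\le j<J$. By \eqref{e-ainf},
$\|h_j\|\gs\Theta(Q_j)\gs\Theta(Q_J)$. Hence $J^{1/p_+}\Theta(Q_J)\ls\Theta(Q_0)$, and
\eqref{e-half} follows again.

Suppose now that $p_+\ge2$. Choose $q\in(3/2,2)$ with $n/q<n/2+1/J$, and let $x_0$ be a
density point of $\{p(\cdot)>q\}$. Iterating \eqref{e-half}, we find cubes $Q$ centered at
$x_0$, with side lengths $\ell\to0$, such that $\|\chi_Q\|=O(\ell^{n/2+1/J})$. But
$\|\chi_Q\|\ge|Q\cap\{p(\cdot)>q\}|^{1/q}\gs\ell^{n/q}$ for small $\ell$. This is a
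contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-opt}]
If (i) holds, then $L^{p(\cdot)}(\rn)$ is $s$-admissible for small $s$, by Remark
\ref{r-adm}(i). Theorems \ref{t-mol} and \ref{t-max} give (ii), (iii) and the last
assertion.

Conversely, assume (ii) or (iii). By Lemmas \ref{l-n1}--\ref{l-n3}, \eqref{e-star} holds,
$p(\cdot)\in\fm$ and $p_+<2$. Choose $r<\min\{1,p_-\}$ such that $\cm$ is bounded on
$L^{p(\cdot)/r}$, and let $\sigma:=(2/r)'$. Let $\mathcal Q$ be a finite family of disjoint
cubes, and let $h,\phi\ge0$ be bounded with compact support. For $Q\in\mathcal Q$ put
\[
b_Q:=\av\phi_Q\,\av{h^\sigma}_Q^{-1/\sigma'}h^{\sigma-1}\chi_Q,
\]
with $b_Q:=0$ if $h=0$ almost everywhere on $Q$. Then $[b_Q^{1/r}]_Q\le\av\phi_Q^{1/r}$.
Since the cubes are disjoint, \eqref{e-star} applied to the functions $b_Q^{1/r}$ gives
\[
\Big\|\sum_Qb_Q\Big\|_{p(\cdot)/r}\ls\Big\|\sum_Q\av\phi_Q\chi_Q\Big\|_{p(\cdot)/r}
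\ls\|\phi\|_{p(\cdot)/r}.
\]
Consequently,
\[
\int_\rn\phi\sum_Q\av{h^\sigma}_Q^{1/\sigma}\chi_Q\,dx=\int_\rn h\sum_Qb_Q\,dx
\ls\|h\|_{(p(\cdot)/r)'}\|\phi\|_{p(\cdot)/r}.
\]
By duality and monotone convergence, the averaging operators in Lemma \ref{l-die} are
uniformly bounded on $L^{u(\cdot)}$, where $u(\cdot):=(p(\cdot)/r)'/\sigma$. We have
$1<u_-\le u_+<\infty$, because $r<p_-\le p_+<2$. By Lemma \ref{l-die} and \eqref{e-u},
$\cm$ is bounded on $L^{u'(\cdot)}=L^{p^*(\cdot)/(r\sigma)}$. This is (i).
\end{proof}

\begin{remark}\label{r-end}
Theorem \ref{t-opt} concerns the whole class of operators. A particular operator, such as
the Laplacian, may admit more exponents. For constant $p\ge2$, however, Theorem
\ref{t-max} fails already for the single operator $L=I$. Indeed, take the unit cube as
$Q_0$ in the proof of Lemma \ref{l-n3}. If $p=2$, then $\|S_La\|_2\sim1$, whereas
$\|\cn_1^{(1)}a\|_2\gs J^{1/2}$. If $p>2$, then \eqref{e-Srho} and \eqref{e-kap} give
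$\|S_La\|_p=o(\|a\|_p)$ as $J\to\infty$, whereas $\cn_1^{(1)}a\ge a$ almost everywhere.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{adm96} D. Albrecht, X. T. Duong and A. McIntosh, Operator theory and harmonic
analysis, Proc. Centre Math. Appl. Austral. Nat. Univ. 34 (1996), 77--136.

\bibitem{amr08} P. Auscher, A. McIntosh and E. Russ, Hardy spaces of differential forms on
Riemannian manifolds, J. Geom. Anal. 18 (2008), 192--248.

\bibitem{bdl18} T. A. Bui, X. T. Duong and F. K. Ly, Maximal function characterizations
for new local Hardy-type spaces on spaces of homogeneous type, Trans. Amer. Math. Soc. 370
(2018), 7229--7292.

\bibitem{cal77} A. P. Calder\'on, An atomic decomposition of distributions in parabolic
$H^p$ spaces, Adv. Math. 25 (1977), 216--225.

\bibitem{cmy} J. Cao, S. Mayboroda and D. Yang, Maximal function characterizations of Hardy
spaces associated to homogeneous higher order elliptic operators, arXiv:1504.05636.

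\bibitem{cms85} R. R. Coifman, Y. Meyer and E. M. Stein, Some new function spaces and their
applications to harmonic analysis, J. Funct. Anal. 62 (1985), 304--335.

\bibitem{cw14} D. Cruz-Uribe and L.-A. D. Wang, Variable Hardy spaces, Indiana Univ. Math.
J. 63 (2014), 447--493.

\bibitem{die05} L. Diening, Maximal function on Musielak--Orlicz spaces and generalized
Lebesgue spaces, Bull. Sci. Math. 129 (2005), 657--700.

\bibitem{dhhr} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka, Lebesgue
and Sobolev Spaces with Variable Exponents, Lecture Notes in Math. 2017, Springer, 2011.

\bibitem{dl13} X. T. Duong and J. Li, Hardy spaces associated to operators satisfying
Davies--Gaffney estimates and bounded holomorphic functional calculus, J. Funct. Anal. 264
(2013), 1409--1437.

\bibitem{dlsy} X. T. Duong, J. Li, L. Song and L. Yan, Frame decomposition and radial
maximal semigroup characterization of Hardy spaces associated to operators,
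arXiv:1903.01705.

\bibitem{fs72} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, Acta Math.
129 (1972), 137--193.

\bibitem{hlmmy11} S. Hofmann, G. Lu, D. Mitrea, M. Mitrea and L. Yan, Hardy spaces
associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates,
Mem. Amer. Math. Soc. 214 (2011), no. 1007.

\bibitem{hm09} S. Hofmann and S. Mayboroda, Hardy and BMO spaces associated to divergence
form elliptic operators, Math. Ann. 344 (2009), 37--116; correction, arXiv:0907.0129.

\bibitem{hmm11} S. Hofmann, S. Mayboroda and A. McIntosh, Second order elliptic operators
with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy spaces, Ann. Sci.
\'Ec. Norm. Sup\'er. (4) 44 (2011), 723--800.

\bibitem{jy10} R. Jiang and D. Yang, New Orlicz--Hardy spaces associated with divergence
form elliptic operators, J. Funct. Anal. 258 (2010), 1167--1224.

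\bibitem{ler05} A. K. Lerner, Some remarks on the Hardy--Littlewood maximal function on
variable $L^p$ spaces, Math. Z. 251 (2005), 509--521.

\bibitem{ler26} A. K. Lerner, The maximal operator on variable Lebesgue spaces: an
$\mathcal A_\infty$-characterization, arXiv:2603.09388.

\bibitem{lyyy} X. Lin, D. Yang, S. Yang and W. Yuan, Hardy spaces associated with
non-negative self-adjoint operators and ball quasi-Banach function spaces on doubling
metric measure spaces and their applications, arXiv:2304.13885.

\bibitem{lz26} X. Lin and X. Zhu, Local Hardy spaces associated with operators and ball
quasi-Banach function spaces on doubling metric measure spaces and their applications,
arXiv:2608.19038.

\bibitem{ns12} E. Nakai and Y. Sawano, Hardy spaces with variable exponents and generalized
Campanato spaces, J. Funct. Anal. 262 (2012), 3665--3748.

\bibitem{sy16} L. Song and L. Yan, A maximal function characterization for Hardy spaces
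associated to nonnegative self-adjoint operators satisfying Gaussian estimates, Adv. Math.
287 (2016), 463--484.

\bibitem{sy18} L. Song and L. Yan, Maximal function characterizations for Hardy spaces
associated to nonnegative self-adjoint operators on spaces of homogeneous type,
arXiv:1605.07701.

\bibitem{st89} J.-O. Str\"omberg and A. Torchinsky, Weighted Hardy Spaces, Lecture Notes in
Math. 1381, Springer, 1989.

\bibitem{yzz} D. Yang, J. Zhang and C. Zhuo, Variable Hardy spaces associated with
operators satisfying Davies--Gaffney estimates, arXiv:1601.06358.

\bibitem{zy16} C. Zhuo and D. Yang, Maximal function characterizations of variable Hardy
spaces associated with non-negative self-adjoint operators satisfying Gaussian estimates,
Nonlinear Anal. 141 (2016), 16--42.

\end{thebibliography}

\end{document}
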